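\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2}

\title[Blow up rates and collapsing rings]{On the optimal blow up rate and the stability of collapsing rings for the radial mass supercritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial finite energy solutions of $i\partial_tu+\Delta u+|u|^{p-1}u=0$ for all $N\ge2$ and $1+\frac4N<p<5$. Merle, Rapha\"el and Szeftel bounded a time average of the kinetic energy by $C(u_0)(T-t)^{2\theta}$. We prove that this average, divided by $(T-t)^{2\theta}$, has a limit, and we bound the limit optimally in terms of the concentrated mass. The limit is positive exactly when mass gathers on self similarly contracting spheres, and a positive limit is maximal only for the collapsing ring. If it vanishes and the residual mass is not too singular, the exponent improves to that of quasiclassical collapse. Finally, the ring is orbitally stable under radial perturbations as long as the solution exists.
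\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad x\in\R^N,\qquad N\ge2,\quad 1+\frac4N<p<5 .
\end{equation}
The scaling exponent $s_c=\frac N2-\frac2{p-1}$ is positive, and we put no upper bound on it. A \emph{solution} on an interval $I$ is always a radial function $u\in\mathcal C(I,H^1\cap L^{p+1})$ which satisfies \eqref{nls} in the sense of distributions and has constant mass $\int|u|^2$ and constant energy
$$E=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.$$
For $s_c<1$ these are the usual radial $H^1$ solutions \cite{GV}. We use the exponents
$$q=\frac{p-1}4,\qquad \alpha=\frac{5-p}{(p-1)(N-1)},\qquad \theta=\frac\alpha{1+\alpha},\qquad \theta_0=\frac1{1+Nq},$$
which satisfy $\frac1N<q<1$, $0<\alpha<1$ and $0<\theta<\theta_0<\frac12$.

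Let $Q$ be the positive even solution of $Q''-Q+Q^p=0$ in $H^1(\R)$. Set $\beta_\infty=\sqrt{\frac{5-p}{p+3}}$, $m_Q=|\mathbb S^{N-1}|\|Q\|_{L^2(\R)}^2$, and
$$S_m(r)=2\beta_\infty\Big(\frac m{m_Q}\Big)^{\frac{p-1}{5-p}}r^{-\frac1\alpha},\qquad y_m=\Big(\frac{S_m(1)}\theta\Big)^\theta .$$
The \emph{ring} with parameters $m,R>0$ is
\begin{equation}\label{ring}
\cQ_{m,R}(x)=\lambda^{-\frac2{p-1}}Q(z)e^{-i\beta_\infty z},\qquad z=\frac{|x|-R}\lambda,\quad \lambda=\frac{2\beta_\infty}{S_m(R)} .
\end{equation}
Its mass tends to $m$ as $R\to0$, and it moves inwards with speed $S_m(R)$. The solution of $R'=-S_m(R)$ which vanishes at time $T$ is $y_m(T-t)^\theta$.

\subsection{Earlier results on blow up}

Localized virial identities give blow up for radial data of negative energy \cite{OT}, and the divergence of the critical norm \cite{MR}. Stable self similar blow up is known for small $s_c$ \cite{MRS0}, and blow up on a fixed sphere for $p=5$ \cite{R}. Collapse on a shrinking sphere was predicted in \cite{DZR,FGW,HR}.

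The work closest to ours is that of Merle, Rapha\"el and Szeftel \cite{MRS}. For $s_c<1$ they proved that every radial solution which blows up at time $T$ obeys
\begin{equation}\label{mrs}
\int_t^T(T-s)\|\nabla u(s)\|_{L^2}^2\,ds\le C(u_0)(T-t)^{2\theta}.
\end{equation}
They also showed that the exponent is attained. More precisely, \cite[Theorem 1.2 and Section 6.2]{MRS} and scaling give, for $s_c<1$ and each $m>0$, a solution of mass $m$ such that, as $t\to T$,
\begin{equation}\label{mrsring}
u(t)=e^{i\gamma(t)}\cQ_{m,R(t)}+\tilde u(t),\qquad \frac{R(t)}{(T-t)^\theta}\to y_m,\qquad \|\tilde u\|_{L^2}+\lambda\|\nabla\tilde u\|_{L^2}\to0 .
\end{equation}
For $N=p=3$ such solutions were found independently by Holmer, Perelman and Roudenko \cite{HPR}. The bound \eqref{mrs} was later adapted to other equations, see \cite{BL,CF}. It does not tell whether a rate exists, what the best constant is, or which solutions attain the exponent. The stability of the ring, observed numerically in \cite{FGW}, is posed as an open problem in \cite{MRS}.

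\subsection{Statement of the results}

Our first result replaces \eqref{mrs} by an asymptotic formula with the best constant.

\begin{Thm}[Exact rate and optimal constant]\label{thm1}
Let $u$ be a solution on $[0,T)$, $T<+\infty$. Then $|u(t)|^2\rightharpoonup m\delta_0+\rho^*$ as $t\to T$, where $m\ge0$ and the measure $\rho^*$ has no atom at the origin. There is a number $\kappa$ such that
\begin{equation}\label{rate}
\lim_{t\to T}\frac1{(T-t)^{2\theta}}\int_t^T(T-s)\|\nabla u(s)\|_{L^2}^2\,ds=\frac{\theta\kappa}{2(5-p)},\qquad 0\le\kappa\le my_m^2 .
\end{equation}
Moreover $\liminf_{t\to T}(T-t)^{\frac1{1+\alpha}}\|\nabla u(t)\|_{L^2}\ge\frac\theta2\sqrt\kappa$.
\end{Thm}

The number $\kappa$ is the moment of inertia of a family of spheres. We measure the distance to the rings by
$$d_m(u)=\inf_{R>0,\ \gamma\in\R}\frac{\|\nabla(u-e^{i\gamma}\cQ_{m,R})\|_{L^2}}{\|\nabla u\|_{L^2}} .$$

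\begin{Thm}[Contracting spheres and the case of equality]\label{thm2}
In the setting of Theorem \ref{thm1}, let $\nu_t$ be the image of $|u(t)|^2dx$ under $x\mapsto|x|/(T-t)^\theta$. Every vague limit point of $\nu_t$ on $[0,\infty)$ as $t\to T$ is a finite or countable sum
$$\nu=m_0\delta_0+\sum_{i\ge1}m_i\delta_{z_i},\qquad \sum_{i\ge0}m_i=m,\quad 0<z_i\le y_{m_i},\quad \sum_{i\ge1}m_iz_i^2=\kappa .$$
If $\kappa=my_m^2>0$, then $\nu_t\to m\delta_{y_m}$, and for each $\eta>0$ the set of $s\in(t,T)$ with $d_m(u(s))>\eta$ has measure $o(T-t)$.
\end{Thm}

When no sphere forms, the exponent itself improves, under a mild condition on $\rho^*$.

\begin{Thm}[A gap below the ring rate]\label{thm3}
In the setting of Theorem \ref{thm1}, assume that $\kappa=0$ and that
\begin{equation}\label{tail}
\rho^*(\{|x|<r\})\le Cr^\sigma\quad\mbox{for some}\quad\sigma>\sigma_*=\frac{2q(Nq-1)}{1+q+Nq(1-q)} .
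\end{equation}
Then
$$\int_t^T(T-s)\|\nabla u(s)\|_{L^2}^2\,ds\le C(u)(T-t)^{2\theta_0}.$$
If $m>0$ this is the exact order: $\|\nabla u(t)\|_{L^2}\gtrsim(T-t)^{\theta_0-1}$ for all $t$ near $T$.
\end{Thm}

The last result is the stability of the ring.

\begin{Thm}[Orbital stability]\label{thm4}
For all $M,\eta>0$ there is $\delta>0$ with the following property. Let $0<R_0<\delta$ and $\lambda_0=2\beta_\infty/S_M(R_0)$, and let $u$ be a solution on $[0,T)$ with
$$\|u(0)-\cQ_{M,R_0}\|_{L^2}+\lambda_0\|\nabla(u(0)-\cQ_{M,R_0})\|_{L^2}<\delta .$$
Let $R(t)$ be the least radius of a centered ball containing half of the mass, and put $\tau(t)=(R(t)/y_M)^{1/\theta}$. Then $T\le(1+\eta)(R_0/y_M)^{1/\theta}$, and for all $t\in[0,T)$,
\begin{gather}
\int_{||x|-R(t)|>\eta R(t)}|u(t)|^2\le\eta,\label{stab1}\\
\big|\{s\in[0,T):\ |s-t|\le\tau(t),\ d_M(u(s))>\eta\}\big|\le\eta\,\tau(t).\label{stab2}
\end{gather}
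Moreover one of the following holds:
\begin{itemize}
\item[(i)] $R(t)\to0$ as $t\to T$, $m\ge M-\eta$ and $\kappa\ge(1-\eta)My_M^2$;
\item[(ii)] $\inf R(t)>0$ and $m\le\eta$.
\end{itemize}
\end{Thm}

\noindent{\it Comments on the results.}

\smallskip
{\it 1. Optimality.} The solutions \eqref{mrsring} have $\nu=m\delta_{y_m}$. Hence, in the whole range of \cite{MRS}, the bound in \eqref{rate} is attained for every $m>0$. Our theorems also hold for $s_c\ge1$, but we construct no solution there.

\smallskip
{\it 2. Two rates.} Since $\sigma_*<Nq-1<2s_c$, condition \eqref{tail} holds when $\rho^*=|u^*|^2$ with $u^*\in L^{N(p-1)/2}$ or $|u^*|\lesssim|x|^{-2/(p-1)}$. In particular it holds when all the mass collapses. Under \eqref{tail}, a solution which concentrates mass has only two possible averaged rates. For $N=p=3$ we have $\sigma_*=\frac29$, and these rates for $\|\nabla u\|_{L^2}$ are $(T-t)^{-2/3}$ and $(T-t)^{-3/5}$. The second one is that of the quasiclassical collapse predicted by Zakharov and Kuznetsov \cite{ZK}.

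\smallskip
{\it 3. The alternative in Theorem \ref{thm4}.} Let $s_c<1$. By continuity of the flow, the theorem applies, from some time on, to all radial data in an $H^1$ neighborhood of a solution \eqref{mrsring}. For a maximal solution, case (ii) means that a singularity forms at the origin before the ring arrives. This case cannot be removed from the statement. Indeed, add to $\cQ_{M,R_0}$ a fixed small multiple of $\lambda_0^{-N/2}e^{-|x|^2/\lambda_0^2}$. Then $\lambda_0^2E\to-\infty$ as $R_0\to0$, so $T=o(R_0^{1/\theta})$ by \eqref{ext} and \eqref{vir} below, and the ring hardly moves by \eqref{holder}.

\smallskip
{\it 4. What is not proved.} We do not obtain the pointwise upper bound on $\|\nabla u(t)\|_{L^2}$ asked for in \cite{MRS}. We do not decide whether $\nu$ is always unique, whether \eqref{tail} is needed, or whether (ii) occurs arbitrarily close to a fixed solution \eqref{mrsring}.

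\medskip
\noindent{\bf Notations.} We fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. The letter $c$ denotes small positive exponents. Integrals of the densities defined below are taken in $dr$, and double integrals in $dr\,dt$.

\subsection{Strategy of the proof}

\

\step1{Positivity of the pressure.} We view the solution as a one dimensional fluid in the variable $r=|x|$. Its pressure can be significantly negative only where mass is concentrated. We show that it is almost nonnegative on average, with an error that is a power of $T-t$, however many bubbles there are and however they interact. The reason is that the second primitive of the density has a convex kink at each bubble, and such a kink cannot be touched from above by a parabola. We use this through the sup-convolution of the theory of viscosity solutions \cite{LL}.

\step2{Monotonicity.} This positivity makes a localized virial functional almost nonincreasing in the variable $r/(T-t)^\theta$. The models for this step are the analysis of total collisions in celestial mechanics \cite{S} and the Giga--Kohn energy \cite{GK}.

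\step3{Rigidity.} The functional converges, so every blow up limit is self similar. The variational characterization of $Q$ \cite{CL} then gives Theorems \ref{thm1} and \ref{thm2}. The same functional, with its cutoff placed at the ring, gives stability. No spectral information on the linearized flow is used.

\medskip
Section \ref{s2} collects preliminary estimates. Sections \ref{s3} and \ref{s4} carry out steps 1 and 2. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s5}, Theorem \ref{thm3} in Section \ref{s6}, and Theorem \ref{thm4} in Section \ref{s7}.

\section{Preliminary estimates}\label{s2}

\subsection{Rescaling and virial identities}

Given a time $t_0$ and units $\tau,R,\mu>0$ of time, length and mass, the function $v(t,x)=\mu^{-1/2}R^{N/2}u(t_0+\tau t,Rx)$ solves
\begin{equation}\label{nlsh}
ih\partial_tv+h^2\Delta v+\e|v|^{p-1}v=0,\qquad h=\frac\tau{R^2},\quad\e=\frac{\tau^2\mu^{2q}}{R^{2+2Nq}} .
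\end{equation}
With $\Sigma(r)=|\mathbb S^{N-1}|r^{N-1}$, define
$$\rho=\Sigma|v|^2,\qquad j=2h\Sigma\,\Im(\bar v\,\partial_rv),\qquad k=4h^2\Sigma|\partial_rv|^2,\qquad P=\frac{8\e}{p+1}\Sigma|v|^{p+1},$$
$$\K(t)=\int(k+P),\qquad e=\int(k-P).$$
The same letters are used for $u$, which is the case $h=\e=1$. The measures $\rho\,dr$ and $j\,dr$ of $v$ are those of $u$ in the units $\mu$ and $\mu R/\tau$. For $k\,dr$ and $P\,dr$ the unit is $\mu R^2/\tau^2$. For a real function $V$ we set
$$k_V=k-2Vj+V^2\rho=\Sigma|2h\partial_rv-iVv|^2\ge0 .$$
Thus $j^2\le\rho k$, and
\begin{equation}\label{dia}
2h|\partial_r\sqrt\rho|\le\sqrt{k_V}+\frac{(N-1)h}r\sqrt\rho .
\end{equation}

The \emph{ring scaling} at $(t_0,\tau)$ is the choice $R=\tau^\theta$, $\mu=1$. It gives
$$h=\tau^{1-2\theta},\qquad\e=h^{2q},\qquad e=8E\tau^{2-2\theta}.$$
It turns $\cQ_{m,\tau^\theta R}$ into
\begin{equation}\label{ringh}
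h^{-\frac12}\lambda^{-\frac2{p-1}}Q(z)e^{-i\beta_\infty z},\qquad z=\frac{r-R}{h\lambda},\quad\lambda=\frac{2\beta_\infty}{S_m(R)} .
\end{equation}
We call $\tau$ \emph{admissible} if $\tau\le1$ and $8E\tau^{2-2\theta}\le1$.

Let $a$ be a smooth radial function on $\R^N$ with bounded derivatives of orders one to four. Then
\begin{equation}\label{id}
\frac d{dt}\int a\rho=\int a'j,\qquad \frac d{dt}\int a'j=\int\big(a''k-q\Delta a\,P-h^2\Delta^2a\,\rho\big),
\end{equation}
where $a$ is also bounded in the first identity. This is classical for $s_c<1$. For $s_c\ge1$ we have $N\ge3$. A radial $H^1$ function is bounded away from the origin, so mollification gives \eqref{id} when $a'$ vanishes near $0$. Cutting off $a'$ at radius $\delta$ produces errors controlled by $\int_0^{2\delta}(k+P+\rho/r^2)$, which tends to $0$ by Hardy's inequality.

\subsection{Sharp interpolation estimates}

We use the following result of Cazenave and Lions \cite{CL}. The infimum of $\int_\R(|w'|^2-\frac2{p+1}|w|^{p+1})$ over $w\in H^1(\R)$ with $\|w\|_{L^2}^2=\mu$ is attained by the function $\lambda^{-2/(p-1)}Q(\cdot/\lambda)$ of that mass. Every minimizing sequence converges to it in $H^1$, up to phases and translations. Since $\int Q'^2=\frac{p-1}{p+3}\int Q^2$ and $\int Q^{p+1}=\frac{2(p+1)}{p+3}\int Q^2$, the infimum equals
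$$-\beta_\infty^2\,\mu\,\big(\mu/\|Q\|_{L^2}^2\big)^{\frac{2q}{1-q}}.$$

In this subsection $\e=h^{2q}$ and the time is fixed. Let $A\ge1$, let $0\le\chi\le1$ be Lipschitz and supported in $[r_0,\infty)$, and let $\mu\ge\int\chi^2\rho$. Apply the above bound to $w(z)=(h/\Sigma_0)^{1/2}(\chi\sqrt\rho)(hz)$, where $\Sigma_0=A^{-1/(2q)}\Sigma(r_0)$. With \eqref{dia} this gives
\begin{equation}\label{gn}
A\int\chi^{p+1}P\le\int\Big(\chi\sqrt{k_V}+h\big(2|\chi'|+\tfrac{N-1}r\chi\big)\sqrt\rho\Big)^2+A^{\frac1{1-q}}S_\mu(r_0)^2\int\chi^2\rho .
\end{equation}
In particular, if $0<r_0<r_1\le\infty$ and $\mu\ge\int_{r_0/2}^{2r_1}\rho$, then
\begin{equation}\label{ext}
\int_{r_0}^{r_1}P\le\frac2A\int_{r_0/2}^{2r_1}k+C_A\Big(\frac{h^2\mu}{r_0^2}+\frac{\mu^\omega}{r_0^{2/\alpha}}\Big),\qquad\omega=\frac{1+q}{1-q}.
\end{equation}

\begin{Lemma}[Weighted form]\label{sharp}
Let $h\le1$ and $\int\rho\le M$. Let $\Theta\ge0$ be bounded, Lipschitz and supported in $[r_0,\infty)$, $r_0>0$. Assume that $\int_z^{z+h^{1/3}}\rho\le\mu$ for all $z\in\operatorname{supp}\Theta$. Then for $A\ge1$ and bounded $V$,
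$$\int\Theta\big(k_V-AP+A^{\frac1{1-q}}S_\mu^2\rho\big)\ge-Ch^{\frac13}(1+\K),$$
where $C$ depends on $A,M,\mu,r_0,\|V\|_{L^\infty}$ and $\|\Theta\|_{W^{1,\infty}}$.
\end{Lemma}

\begin{proof}
We may assume $\ell=h^{1/3}<\frac12$. Take $\chi$ supported in $[z,z+\ell]$, equal to $1$ on $[z+\ell^2,z+\ell-\ell^2]$, with $h|\chi'|\le\ell$. For $z\in\operatorname{supp}\Theta$, \eqref{gn} gives
$$A\int_{z+\ell^2}^{z+\ell-\ell^2}P\le\int_z^{z+\ell}\Big((1+\ell)k_V+\big(A^{\frac1{1-q}}S_\mu(z)^2+C\ell\big)\rho\Big).$$
Multiply by $\Theta(z)/\ell$, integrate in $z$, and use that $\Theta$ and $\Theta S_\mu^2$ are Lipschitz.
\end{proof}

\subsection{A priori bounds}

The next lemma is a local version of \eqref{mrs}, proved by the argument of \cite{MRS}. Its estimates are invariant under the ring scaling.

\begin{Lemma}[Local virial bound]\label{apriori}
Let $u$ have mass at most $M$. If $d$ is admissible and $u$ is defined on $(t-2d,t+2d)$, then $\int_{t-d}^{t+d}\K\le C_Md^{2\theta-1}$. If $u$ is defined on $[t,t']$ and $t'-t$ is admissible, then
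\begin{equation}\label{holder}
\Big|\int a\rho(t')-\int a\rho(t)\Big|\le\sqrt M\|a'\|_{L^\infty}\int_t^{t'}\sqrt\K\le C_M\|a'\|_{L^\infty}(t'-t)^\theta .
\end{equation}
\end{Lemma}

\begin{proof}
Fix a smooth compactly supported $a_1\ge0$ with $a_1=r^2/2$ for $r\le1$ and $a_1''\le1$. By \eqref{id},
\begin{equation}\label{vir}
\begin{split}
\frac{d^2}{dt^2}\int a_1\rho&\le\int(k-NqP)+C\int_1^\infty P+CMh^2,\\
\int(k-NqP)&=\frac{Nq+1}2\,e-\frac{Nq-1}2\,\K .
\end{split}
\end{equation}
After the ring scaling at $(t,d)$ we have $h,e\le1$. By \eqref{ext} with $A$ large, the second derivative is at most $C_M-\frac{Nq-1}4\K$. Testing against a bump function supported in $(-2,2)$ gives the first claim. It implies $\int_{t-d}^{t+d}\sqrt\K\le C_Md^\theta$, and we sum this over a Whitney decomposition of $(t,t')$.
\end{proof}

\section{Positivity of the pressure}\label{s3}

In this section $v$ solves \eqref{nlsh}, with arbitrary $h,\e>0$, on a compact interval $J$ of length at most $1$. All weights $\Theta$ vanish for $t$ near the endpoints of $J$. The \emph{mass function} is $(t,r)\mapsto\int_0^r\rho(t)$.

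\begin{Lemma}[Estimate on an annulus]\label{local}
Assume that the mass function has oscillation at most $1$ on $J\times[\frac18,8]$. Let $\Theta\ge0$ and $V$ be $\mathcal C^2$, with $\Theta$ supported in $J\times[\frac12,2]$. Then
$$\iint\Theta(k_V-qP)\ge-C(h+\e)^{\frac15}\|\Theta\|_{\mathcal C^2}(1+\|V\|_{\mathcal C^2})^2\Big(1+\int_J\K\Big),$$
where the norms are taken on $J\times[\frac12,2]$ and $C=C(N,p)$.
\end{Lemma}

\begin{proof}
Since $k_V\ge0$, we may assume that $L=(h+\e)^{1/5}$ is small. Put $\ell=h/L\le L^4$. Fix an even $\chi\in\mathcal C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\int\chi^2=1$. Write
$$\chi_z(r)=\chi\Big(\frac{r-z}\ell\Big),\qquad g_\ell(z)=\frac1\ell\int\chi_z^2g,\qquad\mu_z(t)=\int_{z-\ell}^{z+\ell}\rho(t).$$

\step1{A convex potential.} Let $H$ be the regularization $g_\ell$ of $g(x)=x_+$. It is convex, and $H(x)=x_+$ for $|x|\ge\ell$. For $z\in[\frac14,3]$ set
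$$\Psi(t,z)=\int\big(H(r-z)-H(r-4)\big)\rho\,dr+\bar mz .$$
By the hypothesis and conservation of mass, we can choose the constant $\bar m$ so that $|\Psi_z|\le1$. By \eqref{id}, $\Psi$ is $\mathcal C^2$ and
\begin{equation}\label{hess}
\Psi_{zz}=\rho_\ell,\qquad\Psi_{tz}=-j_\ell,\qquad\Psi_{tt}=(k-qP)_\ell+F+\mathcal R .
\end{equation}
Here $\mathcal R$ collects the terms of the bilaplacian with at least two derivatives of $H(r-z)$, so that $|\mathcal R|\le Ch^2\ell^{-3}\mu_z=CL^2\mu_z/\ell$. The remaining term is
$$F(t,z)=F_0(t)-(N-1)\int H'(r-z)\Big(\frac{qP}r+\frac{(3-N)h^2\rho}{r^3}\Big)dr,$$
with $F_0$ continuous. Hence
\begin{equation}\label{FR}
\int_{1/4}^3|F_z|\,dz\le C(1+\K),\qquad\int_{1/4}^3|\mathcal R|\,dz\le CL^2 .
\end{equation}

\step2{Contact points carry little mass.} For $x\in(\frac13,\frac52)$ let
$$\tilde\Psi(t,x)=\max_{1/4\le z\le3}\Big\{\Psi(t,z)-\frac{(z-x)^2}{2L}\Big\}.$$
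This function is continuous, $0\le\tilde\Psi-\Psi\le L/2$, and every maximizer $z$ satisfies $|z-x|\le2L$. Fix such a $z$. The second difference $H(\cdot+3\ell)+H(\cdot-3\ell)-2H$ is nonnegative, and it is at least $2\ell$ on $[-\ell,\ell]$. By maximality,
$$2\ell\mu_z\le\Psi(t,z+3\ell)+\Psi(t,z-3\ell)-2\Psi(t,z)\le\frac{9\ell^2}L .$$
Thus $\mu_z/\ell\le5/L$ and $|\mathcal R(t,z)|\le CL$.

Let $b$ be any real constant. From \eqref{dia} and Cauchy--Schwarz,
$$\|\chi_z\rho\|_{L^\infty}\le\frac{C\mu_z}\ell+\frac1h\big(\mu_z\,\ell\,(k_b)_\ell(z)\big)^{\frac12}\le CL^{-\frac32}\big(1+(k_b)_\ell(z)\big)^{\frac12}.$$
Since $P\le C\e\rho^{1+2q}$ near $z$ and $q<1$,
$$P_\ell(z)\le C\e\|\chi_z\rho\|_{L^\infty}^{2q}\frac{\mu_z}\ell\le C\e L^{-4}\big(1+(k_b)_\ell(z)\big)\le CL\big(1+(k_b)_\ell(z)\big).$$
So $(k_b-qP)_\ell(z)\ge-CL$, and \eqref{hess} gives
\begin{equation}\label{contact}
(\partial_t+b\partial_z)^2\Psi(t,z)\ge\tilde F(t,x):=\min_{|z'-x|\le2L}F(t,z')-CL,
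\end{equation}
with $C$ independent of $b$.

\step3{Conclusion.} For small $s$,
$$\tilde\Psi(t+s,x+bs)\ge\Psi(t+s,z+bs)-\frac{(z-x)^2}{2L},$$
with equality at $s=0$. By \eqref{contact}, the lower second symmetric derivative of $\tilde\Psi$ in the direction $(1,b)$ is everywhere at least the continuous function $\tilde F$. On each such line, $\tilde\Psi$ minus a second primitive of $\tilde F$ is therefore convex. Hence, in the sense of distributions,
$$\tilde\Psi_{tt}+2b\tilde\Psi_{tx}+b^2\tilde\Psi_{xx}\ge\tilde F\quad\mbox{for all }b\in\R .$$
After mollification this holds at each point for all $b$, so we may take $b=V(t,x)$. We multiply by $\Theta$, integrate by parts and remove the mollification:
$$\iint\tilde\Psi\big(\Theta_{tt}+2(\Theta V)_{tx}+(\Theta V^2)_{xx}\big)\ge\iint\Theta\tilde F .$$
Replace $\tilde\Psi$ by $\Psi$, integrate by parts again and use \eqref{hess}. By \eqref{FR}, $\int_{1/2}^2|F-\tilde F|\,dx\le CL(1+\K)$. We obtain the desired lower bound for $\iint\Theta(k_\ell-2Vj_\ell+V^2\rho_\ell-qP_\ell)$. Removing the subscripts $\ell$ costs an error of the same form, with $\ell$ in place of $L$.
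\end{proof}

Near the origin a direct argument is enough. Let $a''=\psi(r/\delta)$ and $a'(0)=0$. Then $0\le a'\le2\delta$ and $\Delta a\ge N\psi(r/\delta)$. If the mass is at most $M$ and $\zeta(t)\ge0$ is supported in $J$, then \eqref{id} gives
\begin{equation}\label{origin}
\iint\zeta\,\psi\Big(\frac r\delta\Big)(k-NqP)\ge-C_M\|\zeta\|_{\mathcal C^1}\Big(\delta+\frac{h^2}{\delta^2}\Big)\Big(1+\int_J\K\Big).
\end{equation}
Let $|g|_r$ denote the $\mathcal C^2$ norm of $(t,x)\mapsto g(t,rx)$ on $J\times[\frac12,2]$.

\begin{Prop}[Positivity of the pressure]\label{pressure}
Let the mass be at most $M$, and let $\mu_r\in(0,M]$ bound the oscillation of the mass function on $J\times[r/8,8r]$. Let $\Theta\ge0$ be independent of $r$ for $r\le r_1$, and assume that
$$|V|_r\le B_0r,\qquad|\Theta|_r(1+r^2\mu_r)\le B\qquad\mbox{for all }r>0 .$$
Then, with $c=\frac1{5N+5}$,
$$\iint\Theta(k_V-qP)\ge-C(M,B_0,r_1)\,B\,(h+\e)^c\Big(1+\int_J\K\Big).$$
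\end{Prop}

\begin{proof}
We may assume that $\delta=(h+\e)^c$ is small. Split $\Theta$ using $\psi(\cdot/\delta)$ and the functions $\psi(\cdot/r)-\psi(2\,\cdot/r)$, $r=2\delta,4\delta,\dots$ On the first piece $k_V\ge k-C\delta(\rho+k)$, and \eqref{origin} applies. For the piece at radius $r$ we use Lemma \ref{local} in the units $(1,r,\mu_r)$. Its contribution is at least
$$-C\big(hr^{-2}+\e r^{-2-2Nq}\big)^{\frac15}|\Theta|_r\Big(r^2\mu_r+\int_J\K\Big).$$
The sum over $r$ of the fifth roots is at most $C(h+\e)^{1/5}\delta^{-N}=C\delta$.
\end{proof}

\section{Monotonicity formula}\label{s4}

\subsection{Algebraic identity}

Given $0<Y<Y'$, choose a smooth $f$, positive on $(0,\infty)$, with
$$f=\theta y\ \mbox{ on }[0,Y],\qquad-\frac1\alpha\le\frac{yf'}f<1\ \mbox{ on }(Y,\infty),\qquad\frac{yf'}f=-\frac1\alpha\ \mbox{ on }[Y',\infty).$$
Then $f<\theta y$ for $y>Y$. If $y_M\le Y$, then $f\ge S_M$ for $y\ge Y$, and the inequality is strict if $y_M<Y$. Put
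$$G(y)=2(1-\theta)\int_y^\infty(f+\alpha zf')\,dz,\qquad\Theta_1=\frac{2f}{\alpha y}-2f',\qquad\Theta_2=\frac{2(\theta y-f)}{\alpha y}.$$
The function $G$ is nonincreasing, vanishes for $y\ge Y'$, and equals $G(0)-\theta y^2$ on $[0,Y]$. Since $\alpha<1$, $\Theta_1$ is positive. It is constant on $[0,Y]$ and a multiple of $y^{-1-1/\alpha}$ on $[Y',\infty)$. The function $\Theta_2$ vanishes on $[0,Y]$ and is positive beyond.

Fix a reference time $T_1$, which need not be the blow up time. For $t<T_1$ write
$$\tau=T_1-t,\qquad y=\frac r{\tau^\theta},\qquad V=-\tau^{\theta-1}f(y),$$
and define
\begin{equation}\label{defF}
\F_{T_1}(t)=\int\Big(2\tau^{1-\theta}f(y)\,j+(2f^2+G)(y)\,\rho\Big)dr .
\end{equation}
This quantity is invariant under the ring scaling.

\begin{Lemma}[Derivative of $\F$]\label{deriv}
There holds
\begin{multline}\label{dF}
\frac{d\F_{T_1}}{dt}\le\tau^{1-2\theta}\Big[2(1-\theta)e-\int\Theta_1(y)(k_V-qP)\\
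-\int\Theta_2(y)(k_V-P+V^2\rho)\Big]+Ch^2\tau^{1-4\theta}\int\rho .
\end{multline}
\end{Lemma}

\begin{proof}
By scaling we compute at $\tau=1$. We use $(1-\theta)\alpha=\theta$ and $(N-1)q=(1-q)/\alpha$. Up to the bilaplacian term, \eqref{id} gives
\begin{equation}\label{raw}
\frac{d\F_{T_1}}{dt}=\int2f'k-\Big(2qf'+\frac{2(1-q)f}{\alpha y}\Big)P-4f(1-\theta-f')j+\theta y(2f^2+G)'\rho .
\end{equation}
Direct calculation shows that
\begin{gather*}
\Theta_1+\Theta_2=2(1-\theta-f'),\qquad q\Theta_1+\Theta_2=2(1-\theta)-2qf'-\frac{2(1-q)f}{\alpha y},\\
\theta y(2f^2+G)'=-(\Theta_1+\Theta_2)f^2-\Theta_2\big(f^2+(\theta y-f)(f+\alpha yf')\big).
\end{gather*}
The product $(\theta y-f)(f+\alpha yf')$ is nonnegative, and $k_V=k+2fj+f^2\rho$. Adding and subtracting $2(1-\theta)\int(k-P)$ yields \eqref{dF}.
\end{proof}

\subsection{Almost monotonicity}

\begin{Prop}[Monotonicity formula]\label{mono}
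Let $u$ be a solution on $[t,t']$ with mass at most $M$, where $y_M\le Y$. Let $T_1>t'$ be such that $\tau=T_1-t$ is admissible. Then
$$\F_{T_1}(t')\le\F_{T_1}(t)+C\big(\max(E,0)\,\tau^{2-2\theta}+\tau^c\big),$$
with $C=C(M,f)$ and $c=c(N,p)>0$.
\end{Prop}

\begin{proof}
The errors are summable over dyadic values of $\tau$. After a ring scaling we may thus assume that $T_1=0$, $t=-1$, $t'\le-\frac12$ and $h,e\le1$. We must bound the increment of $\F$ by $C(\max(e,0)+h^c)$.

Since $f'\le\theta$, \eqref{raw} and then \eqref{vir}, \eqref{ext} give the one sided bound
\begin{equation}\label{onesided}
\frac{d\F}{dt}\le2\theta\tau^{1-2\theta}\int(k-NqP)+C\int_{Y/2}^\infty P+C(1+\sqrt\K)\le C .
\end{equation}
Let $0<\eta\le1$. Choose $0\le\zeta\le1$ supported inside $J=[t+\eta,t'-\eta]$, with $\int_t^{t'}(1-\zeta)\le4\eta$ and $\|\zeta\|_{\mathcal C^2}\le C\eta^{-2}$. If $t'-t\le4\eta$ we take $\zeta=0$. By \eqref{onesided}, $\int_t^{t'}(1-\zeta)\frac{d\F}{dt}\le C\eta$. By Lemma \ref{apriori}, $\int_J\K\le C/\eta$.

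Now integrate \eqref{dF} against $\zeta$. Proposition \ref{pressure} applies to $\zeta\tau^{1-2\theta}\Theta_1(y)$ with $\mu_r=M$ and $B=C\eta^{-2}$, because $1+\frac1\alpha>2$. Lemma \ref{sharp} applies to $\Theta_2(y)$ with $A=1$ and $\mu=M$, and $V^2\ge S_M(r)^2$ on the support of $\Theta_2$. Hence
$$\F(t')-\F(t)\le C\big(\max(e,0)+\eta+\eta^{-3}h^c\big).$$
It remains to take $\eta=h^{c/4}$.
\end{proof}

\section{The blow up rate and the contracting spheres}\label{s5}

\subsection{Limits in the ring scaling}

Consider solutions $v_n$ in the ring scaling, with bounded masses, $h_n\to0$ and $\limsup e_n\le0$. Assume that they are defined on each compact subset of an open interval $I$ for $n$ large. By Lemma \ref{apriori}, along a subsequence, $\rho_n(t)\to\rho(t)$ vaguely on $[0,\infty)$, locally uniformly in $t$, and $(j_n,k_n,P_n)\to(j,k,P)$ vaguely on $I\times[0,\infty)$. The identities \eqref{id} pass to the limit with $h=0$ for compactly supported weights. The total mass of $\rho(t)$ is constant, by \eqref{holder} with $a=\psi(r/A)$ and $A\to\infty$. Since $k_b\ge0$ for all constants $b$, we can write
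$$j=U\rho,\qquad k=U^2\rho+\tilde k,\quad\tilde k\ge0,\qquad\mbox{so that}\qquad k_V=(U-V)^2\rho+\tilde k .$$

\begin{Lemma}[Properties of the limit]\label{limit}
Let $\mu(t,r)=\rho(t)(\{r\})$.
\begin{itemize}
\item[(a)] For $0\le\zeta\in\mathcal C_c(I)$, $\iint\zeta P_n\to\iint\zeta P$ and $\iint\zeta k\le\limsup\iint\zeta k_n\le\iint\zeta P$.
\item[(b)] $k\ge NqP$ on $\{r=0\}$, and $\tilde k\ge qP$ on $\{r>0\}$.
\item[(c)] $\tilde k-AP+A^{\frac1{1-q}}S_\mu^2\rho\ge0$ on $\{r>0\}$, for each $A\ge1$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{ext}, no part of $P_n$ escapes to $r=\infty$. Together with $\limsup e_n\le0$ this gives (a).

The first part of (b) follows from \eqref{origin}, letting $n\to\infty$ and then $\delta\to0$. Proposition \ref{pressure} gives $k_b\ge qP$ on $\{r>0\}$ for each constant $b$. We take densities with respect to $\rho+k+P$ and minimize over rational $b$ to get $\tilde k\ge qP$.

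For (c), take $(t,r)$ with $r>0$ and a rational $\mu'>\mu(t,r)$. There is a rectangle with rational corners around $(t,r)$ on which Lemma \ref{sharp} applies with $\mu'$ for all large $n$. As before, (c) holds on this rectangle with $\mu'$ in place of $\mu$. There are countably many such choices, so we may let $\mu'\downarrow\mu(t,r)$ at almost every point.
\end{proof}

\begin{Lemma}[Convergence to the ring]\label{profile}
Assume that $\rho(t)=m\delta_{R(t)}$ with $m>0$ and $R(t)>0$, that $U=-S_m$, and that $k=P$. Then $d_m$, evaluated on the unscaled solutions, tends to $0$ locally in measure on $I$.
\end{Lemma}

\begin{proof}
By (c) with $A=2$, the measure $k=P$ vanishes off the curve $r=R(t)$. With (a), for every $\delta>0$,
\begin{equation}\label{away}
\int_{|r-R(t)|>\delta}(k_n+P_n)\to0\quad\mbox{in }L^1_{loc}(I).
\end{equation}
Restrict to a relatively compact time interval. Take $\chi\in\mathcal C_c^\infty(0,\infty)$, $0\le\chi\le1$, equal to $1$ near the range of $R$. Put $b(t)=-S_m(R(t))$ and
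$$D_n(t)=\int\chi^2\big((k_n)_b-P_n+S_m^2\rho_n\big).$$
Then $D_n\to0$ in the sense of distributions, since $k=P$. Its negative part tends to $0$ in $L^1$, by Lemma \ref{sharp} with $\mu$ arbitrarily close to $m$. So $D_n\to0$ in $L^1_{loc}$. Any subsequence has a further subsequence along which this limit and \eqref{away} hold for almost every $t$.

Fix such a $t$. By \eqref{ext}, \eqref{away} and $e_n\le1$, $\K_n(t)$ is bounded. The functions $w_n(z)=h_n^{1/2}(\chi v_n)(t,R+h_nz)e^{-ibz/2}$ satisfy
$$\Sigma(R)\int|w_n|^2\to m,\qquad4\Sigma(R)\int\Big(|w_n'|^2-\frac2{p+1}|w_n|^{p+1}\Big)\to-mS_m(R)^2 .$$
They form a minimizing sequence. Up to phases and translations $z_n$, they converge in $H^1(\R)$ to $\lambda^{-2/(p-1)}Q(\cdot/\lambda)$, $\lambda=2\beta_\infty/S_m(R)$. The mass concentrates at $R$, so $h_nz_n\to0$. With \eqref{away}, the gradient of $v_n(t)$ differs by $o(1/h_n)$ in $L^2$ from that of the ring \eqref{ringh} of radius $R+h_nz_n$, up to a phase. The latter has size $1/h_n$.
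\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $M$ be the mass of $u$. Fix $Y>y_M$ and $T_1=T$.

\step1{Convergence of the functional.} By \eqref{holder}, $|u(t)|^2$ has a weak limit as $t\to T$. This defines $m$ and $\rho^*$. By Proposition \ref{mono}, $\F_T(t)$ has a limit $\F_\infty\in[-\infty,\infty)$. It is finite, because the averages of $|\F_T|$ over dyadic intervals are bounded by Lemma \ref{apriori}.

\step2{The limits are self similar.} Let $\tau_n\to0$. Apply the ring scaling at $(T,\tau_n)$ and pass to a limit on $I=(-\infty,0)$. Now $\tau=-t$. The rescaled functionals tend to the constant $\F_\infty$ locally uniformly. Test \eqref{dF} against $0\le\zeta\in\mathcal C_c^\infty(I)$. By Lemma \ref{limit}(a) and lower semicontinuity,
$$\iint\zeta\tau^{1-2\theta}\big[\Theta_1(k_V-qP)+\Theta_2(k_V-P+V^2\rho)\big]\le0 .$$
Both terms are nonnegative measures by (b) and (c), so both vanish. On $\{r=0\}$ we have $k=qP$ and $k\ge NqP$, hence $k=P=0$. On $\{r>0\}$ we get $U=V$ and $\tilde k=qP$. On $\{y>Y\}$ we have $V^2>S_M^2$, hence $\rho=0$.

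Thus $U=-\theta r/\tau$. By the first identity in \eqref{id}, $\rho(t)$ is the image of $\nu=\rho(-1)$ under $y\mapsto\tau^\theta y$. Note that $\nu$ is the limit of $\nu_{T-\tau_n}$. By \eqref{holder} between $T-\tau_n$ and $T$, $|\int\psi(y/A)\,d\nu-m|\le C/A$ for all $A$. So $\nu$ has total mass $m$.

\step3{Balance of forces.} We insert $k-qP=V^2\rho$ in the second identity of \eqref{id}. For $a'\in\mathcal C_c^\infty(0,\infty)$ it reads
$$\int\Big(a''V^2-\theta(1-\theta)\frac r{\tau^2}a'\Big)\rho=\int a''V^2\rho-\frac{1-q}\alpha\int\frac{a'}rP .$$
Since $\alpha(1-\theta)=\theta$, we obtain
\begin{equation}\label{balance}
k=P=\frac{V^2\rho}{1-q}.
\end{equation}
Then $\tilde k-P=-V^2\rho$, and (c) gives $|V|\le S_\mu$ almost everywhere for $\rho$ on $\{r>0\}$. This means that $\nu$-almost every $z>0$ satisfies $z\le y_{\nu(\{z\})}$, and in particular is an atom. So $\nu$ has the form stated in Theorem \ref{thm2}.

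\step4{Conclusion.} Passing to the limit in \eqref{defF}, averaged in time, we find
\begin{equation}\label{Finf}
\F_\infty=\int G\,d\nu=G(0)m-\theta\kappa,\qquad\kappa:=\int y^2d\nu .
\end{equation}
Hence $\kappa$ does not depend on the sequence. Also $\kappa\le\sum_{i\ge1}m_iy_{m_i}^2\le my_m^2$. For $m>0$, equality forces $\nu=m\delta_{y_m}$, and Lemma \ref{profile} then applies to every sequence. This proves Theorem \ref{thm2}.

By \eqref{balance} and (a), $\int k_n\,dr\to\frac{\theta^2\kappa}{1-q}\tau^{2\theta-2}$ as measures in $t$. Lemma \ref{apriori} gives $\int_{-d}^0\tau\K_n\le Cd^{2\theta}$. Therefore
$$\frac1{\tau_n^{2\theta}}\int_{T-\tau_n}^T(T-s)\|\nabla u\|_{L^2}^2\,ds=\frac14\int_{-1}^0\tau\int k_n\,dr\,dt\to\frac{\theta\kappa}{8(1-q)},$$
which is \eqref{rate}. Finally, \eqref{defF} at $t=-1$ and \eqref{Finf} give $\int fj_n(-1)\to-\theta^2\kappa$, while $\int f^2\rho_n(-1)\to\theta^2\kappa$. By Cauchy--Schwarz, $\liminf\int k_n(-1)\ge\theta^2\kappa$. This is the last claim of Theorem \ref{thm1}. \qed

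\section{The gap below the ring rate}\label{s6}

We prove Theorem \ref{thm3}. Constants may now depend on $u$. Decreasing $\sigma$, we assume $\sigma_*<\sigma\le Nq-1$. With $\omega$ as in \eqref{ext}, this gives
\begin{equation}\label{sigma}
-Nq(2+\sigma)<\omega\sigma-\frac2\alpha<0,
\end{equation}
the first inequality being equivalent to $\sigma>\sigma_*$. Let $g(\tau)=\int_{T-\tau}^T(T-t)\K\,dt$. We must show that $g(\tau)\lesssim\tau^{2\theta_0}$.

\step1{Location of the mass.} Suppose that $\int_{t_0}^T\sqrt\K\lesssim R$. By \eqref{id}, $|\frac d{dt}(\int\chi^2\rho)^{1/2}|\le\|\chi'\|_{L^\infty}\sqrt\K$ for any cutoff $\chi$. With \eqref{tail}, the mass in $[r,2r]$ is $O(R^2r^{-2}+r^\sigma)$ for $t\ge t_0$. The flux of $\int\psi(\cdot/r)\rho$ is supported in that interval, so Cauchy--Schwarz gives
\begin{equation}\label{massloc}
\Big|\int_0^r\rho(t)-m\Big|\lesssim\frac{R^2}{r^2}+r^\sigma\qquad\mbox{for all }t\ge t_0,\ r>0 .
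\end{equation}

\step2{A small gain.} We keep the notation of Section \ref{s4}, with $T_1=T$ and $Y>y_M$. Let $\bar y=\tau^{-\theta/2}$. By \eqref{massloc} with $R=\tau^\theta$, the mass in $\{y\le\bar y\}$ is $m+O(\tau^c)$. Put $\Phi(y)=\int_y^\infty f$, which is $O(y^{1-1/\alpha})$ at infinity, and
$$w(t)=\Phi(0)m-\int\Phi(y)\rho .$$
Then $w\ge-C\tau^c$. Also $w\to0$ as $t\to T$, because $\kappa=0$ means $\nu_t\to m\delta_0$. Proposition \ref{mono} and \eqref{Finf} give $\F_T(t)\ge G(0)m-C\tau^c$. Hence
$$2\tau\frac{dw}{dt}=\F_T-\int G\rho+2\int f(\theta y-f)\rho\ge\theta\int_{y\le\bar y}\min(y,Y)^2\rho-C\tau^c .$$
Divide by $\tau$ and integrate over $(T-\tau_0,T)$. After the ring scaling at $(T,\tau_0)$ we obtain
$$\int_{-1}^{-1/8}\int_0^{\bar r}\min(r,1)^2\rho\,dr\,dt\lesssim\tau_0^c,\qquad\bar r=\tfrac12\tau_0^{-\theta/2}.$$
By \eqref{ext} on $[1,\bar r/2]$ and on $[\bar r/2,\infty)$,
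$$\int_1^\infty P\le\frac4A\K+C_A\Big(\int_{1/2}^{\bar r}\rho+\tau_0^c\Big).$$
We insert this in \eqref{vir}, where $|e|+h\lesssim\tau_0^c$, and test against a bump function. This gives $\int_{-1/2}^{-1/4}\K\lesssim\tau_0^c$. Summing over dyadic intervals, $g(\tau)=o(\tau^{2\theta'})$ for some $\theta'\in(\theta,\theta_0)$.

\step3{Choice of a scale.} Suppose that $2^{2\theta_0i}g(2^{-i})$ is unbounded. Let $i_n'$ be the first index at which it exceeds $n$. Let $i_n$ maximize $2^{2\theta'i}g(2^{-i})$ over $i\ge i_n'$. Put $\tau_n=2^{1-i_n}$ and $R_n^2=g(\tau_n/2)$. Then $R_n\to0$ and $R_n/\tau_n^{\theta_0}\to\infty$. By maximality of $i_n$ and minimality of $i_n'$, $g(d\tau_n)\le Cd^{2\theta'}R_n^2$ for $d\le1$.

Rescale at time $T$ with the units $(\tau_n,R_n,1)$. Then $h_n,\e_n,e_n\to0$, and
\begin{equation}\label{norm}
\int_{-1/2}^0|t|\K_n=1,\qquad\int_{-d}^0|t|\K_n\le Cd^{2\theta'}\quad\mbox{for }d\le1 .
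\end{equation}
Let $\bar R_n=R_n^b$, where $b<1$ is slightly larger than $\frac2{2+\sigma}$. Then $\bar R_n^{2+\sigma}=o(R_n^2)$. In the original variables, we sum \eqref{ext} over dyadic annuli, using \eqref{massloc} with $R=R_n$ and \eqref{sigma}:
$$\int_{\bar R_n}^\infty P\le\frac CA\K+C_A\Big(R_n^{-2}+\big(R_n/\bar R_n\big)^{2\omega}\bar R_n^{-2/\alpha}\Big)\qquad\mbox{for }t\ge T-\tau_n .$$
By \eqref{sigma}, the last term is $o(R_n^{-2Nq})$ if $b$ is close enough to $\frac2{2+\sigma}$. In the unit $R_n^2/\tau_n^2$, the numbers $R_n^{-2}$ and $R_n^{-2Nq}$ are $h_n^2$ and $\e_n$. So in the rescaled variables, with $\Lambda_n=\bar R_n/R_n\to\infty$,
\begin{equation}\label{outer}
\int_{\Lambda_n}^\infty P_n\to0\quad\mbox{in }L^1_{loc}(-1,0).
\end{equation}

\step4{A differential inequality.} Let $a=\Lambda_n^2a_1(r/\Lambda_n)$ and $W_n=\int a\rho_n$. Since $a\ge0$ and $a''\le1$, we have $a'^2\le2a$. Hence $|\frac d{dt}\sqrt{W_n}|\le\sqrt{\K_n}$. By \eqref{tail}, $W_n(0^-)\lesssim\Lambda_n^2\bar R_n^\sigma\to0$. Along a subsequence, $W_n\to W$ uniformly on $[-1,0)$, with $0\le W\le C\tau^{2\theta'}$, where $\tau=-t$. We may also assume that $\int k_n\,dr$ and $\int P_n\,dr$ converge to a measure $\Pi$ on $(-1,0)$. By \eqref{id} and \eqref{outer},
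$$W''\le-(Nq-1)\Pi .$$
Apply Proposition \ref{pressure} with $V=-\theta a'/\tau$ and $\Theta=\zeta(t)\psi(r/(C\Lambda_n))$, where $C$ is so large that $\Theta=\zeta$ on the support of $a$. This is allowed, because \eqref{massloc} gives $\mu_r\lesssim r^{-2}$ for $r\lesssim\Lambda_n$. In the limit,
$$(1-q)\Pi+\frac{2\theta}\tau W'+\frac{2\theta^2}{\tau^2}W\ge0 .$$
Since $\frac{Nq-1}{1-q}=\frac{1-2\theta}\theta$, the two inequalities give
$$W''\le2(1-2\theta)\Big(\frac{W'}\tau+\frac{\theta W}{\tau^2}\Big).$$
This says that $X=\tau^{1-2\theta}W'-(1-2\theta)\tau^{-2\theta}W$ is nonincreasing. As $W$ is concave and $0\le W\le C\tau^{2\theta'}$, we have $X=O(\tau^{2\theta'-2\theta})\to0$ as $t\to0$. Thus $X\ge0$, and so $W'\ge0$. Since $W\ge0$ and $W(0^-)=0$, we get $W\equiv0$. Then $\Pi=0$, which contradicts \eqref{norm}. This proves $g(\tau)\lesssim\tau^{2\theta_0}$.

\step5{The lower bound.} Let $m>0$. By \eqref{massloc} with $R=(T-t)^{\theta_0}$, a ball of radius $C(T-t)^{\theta_0}$ contains mass at least $m/2$ for $t$ near $T$. H\"older's inequality gives
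$$\int|u(t)|^{p+1}\gtrsim(T-t)^{-2Nq\theta_0}=(T-t)^{2\theta_0-2}.$$
Conservation of energy finishes the proof. \qed

\section{Stability of the ring}\label{s7}

We prove Theorem \ref{thm4}. Let $u_n$ be solutions on $[0,T_n)$ which satisfy its hypothesis with $\delta=\delta_n\to0$, and let $t_n\in[0,T_n)$ be arbitrary. It is enough to prove the conclusions, at time $t_n$, for large $n$ along a subsequence. Put $T_n^0=(R_{0,n}/y_M)^{1/\theta}$, which tends to $0$.

\step1{The initial value of the functional.} Apply the ring scaling at $(0,T_n^0)$. The data become the ring \eqref{ringh} of radius $y_M$, plus a function for which $\int(\rho+k)\to0$. So $\rho_n(0)$ and $j_n(0)$ concentrate at $y_M$, with total masses tending to $M$ and $-MS_M(y_M)$. For the ring, $e\to0$, because $\int(Q'^2+\beta_\infty^2Q^2)=\frac2{p+1}\int Q^{p+1}$. By \eqref{ext}, the perturbation changes $\int_{y_M/2}^\infty P$ by $o(1)$. Therefore $\limsup e_n\le0$.

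Let $Y'>Y>y_M$ and $B>0$. Uniformly for $0<T_1\le B$,
$$\F^n_{T_1}(0)=M\big[2f(f-S_M)+G\big](y_MT_1^{-\theta})+o(1).$$
As $Y'\downarrow y_M$, we have $f\to\min(\theta y,S_M)$ and $G\to\theta(y_M^2-y^2)_+$ uniformly. The limit of the bracket vanishes for $y\ge y_M$. For $y<y_M$ its derivative is $2(1-2\theta)(S_M-\theta y)>0$, so it is negative there. Proposition \ref{mono} now gives, in the original variables,
\begin{equation}\label{trap}
\limsup_{Y'\downarrow y_M}\ \limsup_{n\to\infty}\ \sup\big\{\F^n_{T_1}(t):\ T_1\le BT_n^0,\ 0\le t<\min(T_1,T_n)\big\}\le0 .
\end{equation}

\step2{Rigidity.} Let $s_n\in[0,T_n)$ and $\tau_n>0$ satisfy $s_n+\tau_n=O(T_n^0)$. Apply the ring scaling at $(s_n,\tau_n)$. Suppose that the rescaled lifespans converge to an interval with nonempty interior $I$, and pass to a limit as in Section \ref{s5}. We claim that either $\rho\equiv0$, or
\begin{equation}\label{rigid}
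\rho(t)=M\delta_{y_M(T_*-t)^\theta}\ \mbox{ for some }T_*\ge\sup I,\qquad U=-S_M,\qquad k=P .
\end{equation}
Let $Z=\min(\theta r/\tau,S_M(r))$, where $\tau=T_1-t$. By \eqref{trap}, for almost every $t\in I$ and all rational $T_1>t$,
$$\int\Big(2Z(U+Z)+\theta\tau^{2\theta-2}(y_M^2-y^2)_+\Big)\rho(t)\le0 .$$
Note that $2Z(U+Z)\ge Z^2-U^2$, and that $U\in L^2(\rho(t))$ for almost every $t$. Letting $T_1\downarrow t$, we find
$$\rho(t)(\{0\})=0,\qquad\int S_M^2\rho(t)\le\int U^2\rho(t),\qquad\int S_M(U+S_M)\rho(t)\le0 .$$
On $\{r>0\}$ we write
$$k-P=(\tilde k-P+S_\mu^2\rho)+(S_M^2-S_\mu^2)\rho+(U+S_M)^2\rho-2S_M(U+S_M)\rho .$$
The first three terms are nonnegative by Lemma \ref{limit}(c) and $\mu\le M$. The last one has nonnegative integral in $r$. On $\{r=0\}$, $k\ge P$ by (b). Since $\iint\zeta(k-P)\le0$ by (a), all these terms vanish. Thus $k=P$, and $\mu=M$ and $U=-S_M$ almost everywhere for $\rho$.

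If $\rho\not\equiv0$, it follows that $\rho(t)=M\delta_{r(t)}$, where $r$ is continuous and positive almost everywhere. By \eqref{id}, $r'=-S_M(r)$ wherever $r>0$. Hence $r$ cannot leave zero, so it is positive on $I$, and \eqref{rigid} follows.

\step3{Persistence of the ring.} In step 2 we have $0\in\bar I$, and \eqref{holder} shows that $\rho_n(0)$ converges to $\lim_{t\to0}\rho(t)$.

First take $(s_n,\tau_n)=(0,T_n^0)$. If $I$ is not empty, \eqref{rigid} holds with $T_*=1$. In all cases $T_n\le(1+o(1))T_n^0$. By \eqref{holder}, the radii of the theorem then satisfy $R_n(t_n)=O(R_{0,n})$.

We may therefore take $s_n=t_n$ and $\tau_n=(R_n(t_n)/y_M)^{1/\theta}$. The limit of $\rho_n(0)$ has mass at least $M/2$ in $[0,y_M]$ and at most $M/2$ in $[0,y_M)$. If $I$ is not empty, \eqref{rigid} shows that this limit is $M\delta_{y_M}$. This gives \eqref{stab1}, and Lemma \ref{profile} gives \eqref{stab2}. If $I$ is empty, then $T_n=o(\tau_n)=o(T_n^0)$. In that case \eqref{stab2} is trivial, and \eqref{stab1} follows from \eqref{holder} between the times $0$ and $t_n$.

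\step4{The alternative.} We now know \eqref{stab1} for all $t$, with $\eta=o(1)$. If $\inf_tR_n(t)>0$, it gives $m_n=o(1)$, which is (ii). Otherwise $R_n(t)\to0$ along a sequence $t\to T_n$, and \eqref{stab1} gives $m_n\ge M-o(1)$. More than half of the mass then concentrates, so $R_n(t)\to0$ as $t\to T_n$. Finally we use \eqref{trap} with $T_1=T_n$, together with \eqref{Finf} and $G(0)\ge\theta y_M^2$. This yields $\kappa_n\ge m_ny_M^2-o(1)$, and (i) follows. \qed

\end{document}
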